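\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\qf}{qf}
\newcommand{\sub}{\subseteq}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\begin{center}
{\bf\LARGE The integral domains with\\[1mm] Clifford $t$-class semigroup}
\bigskip

\rule{4cm}{0.1mm}
\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We characterize the integral domains whose $t$-class semigroup is Clifford. No closedness or chain condition is assumed, and the result holds for every star operation of finite type. Once the $t$-finite $t$-ideals are regular, there are exactly two obstructions: a failure of separativity, and a failure of a weak finite character condition in the endomorphism ring of a $t$-ideal. The first does not occur in an integrally closed domain. This gives the $t$-analogue, for all integrally closed domains, of Bazzoni's theorem on Pr\"ufer domains of finite character, and it contains the theorems of Kabbaj--Mimouni on PVMDs and of Halter-Koch on $v$-domains. Finite $t$-character turns out to be neither necessary nor sufficient, even for integrally closed domains whose $t$-finite $t$-ideals are regular.
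\bigskip

\section{\bf Introduction}

Let $R$ be an integral domain. The isomorphy classes of its nonzero fractional ideals form the class semigroup $\mathcal S(R)$. The classes of its $t$-ideals form, under $t$-multiplication, the $t$-class semigroup $\mathcal S_t(R)$. An element $x$ of a commutative semigroup is regular if $x=x^2y$ for some $y$. When all elements are regular, the semigroup is a disjoint union of groups and is called Clifford. One says that $R$ is Clifford regular (resp., Clifford $t$-regular) if $\mathcal S(R)$ (resp., $\mathcal S_t(R)$) is Clifford, and Boole $t$-regular if $\mathcal S_t(R)$ consists of idempotents. The basic problem of the subject is to recognize these domains.

Quadratic orders are Clifford regular by work of Zanardo and Zannier \cite{ZZ}, and valuation domains by work of Bazzoni and Salce \cite{BS}. Bazzoni settled the integrally closed case: the Clifford regular domains are then the Pr\"ufer domains of finite character \cite{Ba2}, Theorem 4.5. Later she proved that every Clifford regular domain has finite character \cite{Ba3}. Gabelli and Picozza extended this to spectral star operations of finite type \cite{GP2}.

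Kabbaj and Mimouni \cite{KM1} introduced $\mathcal S_t(R)$ and looked for a $t$-analogue of Bazzoni's theorem. They proved that a Pr\"ufer $v$-multiplication domain (PVMD) is Clifford $t$-regular exactly when it is of Krull type, that is, when it has finite $t$-character. They also found that the literal analogue fails, since every pseudo-valuation domain is Clifford $t$-regular. Their conjecture was therefore restricted to pseudo-integrally closed domains, also called $v$-domains, and Halter-Koch proved it \cite{HK}. Beyond $v$-domains, the known characterizations rely on further hypotheses, mostly chain conditions; see \cite{KM2,GP2,GP3}. Most recently, Isobe showed that a Noetherian domain satisfying $(S_2)$ is Clifford $t$-regular if and only if it is strictly closed \cite{Is}. To our knowledge no characterization was known for general domains, or even for integrally closed ones.

This paper provides one. Call a $t$-maximal ideal \emph{exceptional} if it is a union of $t$-finite $t$-idempotent $t$-ideals. A PVMD has no such ideal. Say that a domain has \emph{almost finite $t$-character} if each nonzero element lies in only finitely many non-exceptional $t$-maximal ideals.

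\begin{thmA}
A domain $R$ is Clifford $t$-regular if and only if the following conditions hold.\\
{\rm (a)} Every $t$-finite $t$-ideal of $R$ has a regular class.\\
{\rm (b)} The ring $(I:I)$ has almost finite $t$-character for every $t$-ideal $I$ of $R$.\\
{\rm (c)} If $I,J$ are $t$-ideals with $(I^2)_t=(IJ)_t=(J^2)_t$, then $I=J$.\\
If $R$ is integrally closed, or merely seminormal, then {\rm (c)} is automatic, and {\rm (a)} holds if and only if $(A(A:A^2))_t$ is $t$-finite for every $t$-finite $t$-ideal $A$.
\end{thmA}

Thus an integrally closed domain is Clifford $t$-regular exactly when it satisfies two finiteness conditions. These play the roles of ``Pr\"ufer'' and ``finite character'' in Bazzoni's theorem. For an integrally closed $v$-coherent domain only (b) remains. In a Mori domain every $t$-ideal is $t$-finite, so there the theorem reduces to (a); its content concerns the ideals that are not $t$-finite.

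Section~\ref{sec:2} collects basic results and proves that Clifford $t$-regularity forces almost finite $t$-character (Theorem~\ref{thm:char}). We work with an arbitrary star operation of finite type, since the proofs are the same. The test ideal used there, a sum of inverses of comaximal ideals, goes back to Bazzoni and to \cite{KM1}; see also \cite{HK,Za}.

Section~\ref{sec:3} proves the characterization (Theorem~\ref{thm:main}). The main step is Theorem~\ref{thm:power}: in the presence of (a), condition (b) is equivalent to the regularity of the eighth $t$-power of every $t$-ideal. The known sufficiency proofs for Pr\"ufer domains and PVMDs localize at finitely many maximal or $t$-maximal ideals, where they find valuation domains. Here neither the finiteness nor the valuation domains are available. Instead, we attach to a given ideal an overring in which enough of its finitely generated subideals become $t$-invertible, and apply a pigeonhole argument there. The link with (b) is Conrad's condition (F) for ordered groups \cite{Co}; for its earlier use in ideal theory see \cite{Za,DZ}. Regularity of powers of ideals was first studied, for Noetherian domains of dimension one, by Dade, Taussky and Zassenhaus \cite{DTZ}; see \cite{Re} for general ideal systems.

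Section~\ref{sec:4} treats the integrally closed case and recovers the theorems of Kabbaj--Mimouni and Halter-Koch. Section~\ref{sec:5} gives examples. We construct an integrally closed Boole $t$-regular domain without finite $t$-character, so the finite character theorems of \cite{Ba3,GP2} fail for the $t$-operation. We also show that (b) cannot be tested on $R$ alone, and that (a), (b) and (c) are independent.

\section{\bf Basic results on $\star$-regularity}\label{sec:2}

Throughout, $R$ is a domain that is not a field, $K=\qf(R)$, and $\star$ is a star operation of finite type on $R$ (see \cite{Gi}, Sections 32 and 34). By a $\star$-ideal we mean a nonzero fractional $\star$-ideal, and $F_\star(R)$ is the set of these. A $\star$-ideal is $\star$-finite if it is the $\star$-closure of a finitely generated fractional ideal.

\medskip
\noindent{\bf Convention.} \emph{Sums, products and powers of $\star$-ideals are taken in $F_\star(R)$.} So $I+J$ and $IJ$ stand for $(I+J)^\star$ and $(IJ)^\star$, and $(b_1,\dots,b_r)$ is the $\star$-ideal generated by the $b_i$. For the $t$-ideals of an overring $E$, the same convention applies with the $t$-operation of $E$.
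\medskip

Infinite sums are formed only inside a fixed fractional ideal. Products distribute over all sums. The sum of a directed family is its union, and a $\star$-finite ideal contained in this union is contained in one member. For $I,J,X\in F_\star(R)$ we have $(I:J)\in F_\star(R)$, and $XJ\sub I$ if and only if $X\sub(I:J)$. Two integral $\star$-ideals are comaximal if their sum is $R$.

A $\star$-ideal $I$ is \emph{regular} if $I=I^2X$ for some $X\in F_\star(R)$. This is equivalent to the regularity of its isomorphy class. In that case $I$ lies in a maximal subgroup of $F_\star(R)$. The identity of this group and the inverse of $I$ in it are
\[
e_I=IX\qquad\text{and}\qquad I^{\#}=IX^2 .
\]
Thus $II^\#=e_I$ and $I^j(I^\#)^l=I^{j-l}$ for $j>l$. We call $R$ \emph{Clifford $\star$-regular} if all $\star$-ideals are regular, and \emph{finitely $\star$-regular} if all $\star$-finite ones are. Following the terminology of \cite{HZ} for semigroups, we call $R$ \emph{$\star$-separative} if $I^2=IJ=J^2$ implies $I=J$ in $F_\star(R)$.

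\begin{lemma}\label{lem:basic}
{\rm (1)} If $I,J$ are regular, $I^n=J^n$ and $I^{n+1}=J^{n+1}$ for some $n\geq1$, then $I=J$.\\
{\rm (2)} If $A$ is $\star$-finite and regular, then $e_A$ and $A^\#$ are $\star$-finite.
\end{lemma}

\begin{proof}
(1) We have $I=I^{n+1}(I^n)^\#=J^{n+1}(J^n)^\#=J$.

(2) If $A=A^2X$, then $A\sub A^2X_0$ for some $\star$-finite $X_0\sub X$. So $X$ may be replaced by $X_0$.
\end{proof}

A \emph{fractional $\star$-overring} of $R$ is an overring that belongs to $F_\star(R)$; equivalently, it is an idempotent of $F_\star(R)$ containing $1$. These overrings are exactly the rings $(I:I)$ with $I\in F_\star(R)$.

\begin{lemma}\label{lem:fin}
Let $R$ be finitely $\star$-regular.\\
{\rm (1)} The sum of two $\star$-finite fractional $\star$-overrings is a ring.\\
{\rm (2)} If $S$ is $\star$-finite, $S\sub S^2$, and $1\in S^k$ for some $k\geq1$, then $1\in S$.\\
{\rm (3)} If $B=(b_1,\dots,b_r)$ and $n\geq1$, then $B^{n+1}=B\,(b_1^n,\dots,b_r^n)$.
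\end{lemma}

\begin{proof}
(1) For two such rings $E,F$ we have $(E+F)^n=EF=(EF)^n$ for all $n\geq2$. By Lemma~\ref{lem:basic}(1), $E+F=EF$.

(2) The powers of $S$ increase, so $(R+S)^n=S^n$ for all $n\geq k$. Hence $R+S=S$.

(3) Let $m=rn+1$. Every monomial of degree $m$ in the $b_i$ is divisible by some $b_i^n$, so $B^m=B^{m-n}(b_1^n,\dots,b_r^n)$. Multiply by $(B^\#)^{m-n-1}$.
\end{proof}

For a fractional $\star$-overring $E$, let $\varphi_E\colon F_\star(R)\to F_t(E)$ send $I$ to the $t$-closure in $E$ of the $E$-module generated by $I$. Part (1) of the next lemma is standard; cf.\ \cite{GP2}, Section 2.

\begin{lemma}\label{lem:over}
{\rm (1)} Every $t$-ideal of $E$ is a $\star$-ideal of $R$. The map $\varphi_E$ is surjective, preserves sums and products, and maps the $\star$-finite ideals onto the $t$-finite ones.\\
{\rm (2)} Let $\Omega$ be a fractional $\star$-overring. Let $\E$ be a nonempty multiplicatively closed set of $\star$-finite $\star$-ideals contained in $\Omega$, and suppose that $E=\bigcup_{f\in\E}(\Omega:f)$ is contained in a fractional ideal of $R$. Then $E$ is a fractional $\star$-overring containing $\Omega$, and $\varphi_E(f)=E$ for all $f\in\E$.
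\end{lemma}

\begin{proof}
(1) Let $F$ be a nonzero finitely generated fractional ideal of $R$. Since $E$ is a $\star$-ideal, $(E:F)=(E:F^\star)$, and so $F^\star\sub(E:(E:F))$. Hence the $\star$-closure of any nonzero fractional ideal lies in the $t$-ideal of $E$ which that ideal generates. All the assertions follow.

(2) The ideal $(\Omega:fg)$ contains $(\Omega:f)$, $(\Omega:g)$ and their product. So the union is directed, and $E$ is a fractional $\star$-overring containing $\Omega$. Let $f\in\E$ and $zf\sub E$. As $f$ is $\star$-finite, $zfg\sub\Omega$ for some $g\in\E$, whence $z\in E$. Thus $(E:f)=E$. The $t$-finite ideal $\varphi_E(f)$ is divisorial in $E$, so it equals $E$.
\end{proof}

We now turn to finite character.

\begin{definition}
A $\star$-maximal ideal is \emph{exceptional} if it is a union of $\star$-finite idempotent $\star$-ideals. The domain $R$ has \emph{almost finite $\star$-character} if each nonzero element lies in only finitely many non-exceptional $\star$-maximal ideals. A domain satisfies \emph{Conrad's condition} if no nonzero element lies in infinitely many pairwise comaximal proper $t$-invertible integral $t$-ideals.
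\end{definition}

A sum of integral idempotents is idempotent. So every $\star$-finite ideal contained in an exceptional ideal $M$ is contained in a $\star$-finite idempotent inside $M$.

\begin{thm}\label{thm:char}
If $R$ is finitely $\star$-regular and every $\star$-ideal has a regular power, then $R$ has almost finite $\star$-character. In particular, this holds for every Clifford $\star$-regular domain.
\end{thm}

The proof rests on the following lemma.

\begin{lemma}\label{lem:stair}
Let $A_1,A_2,\dots$ be pairwise comaximal, regular, $\star$-finite integral $\star$-ideals containing an element $x\neq0$. Then $I=R+\sum_nA_n^\#$ is a fractional ideal. If some power of $I$ is regular, then $A_n=A_n^2$ for all large $n$.
\end{lemma}

\begin{proof}
We have $x^2A_n^\#\sub A_n^2A_n^\#=A_n\sub R$, which gives the first assertion. Suppose $I^k=I^{2k}X$. Since $1\in I^k$, there is $m$ such that $1\in B^{2k}X$, where $B=R+A_1^\#+\dots+A_m^\#$. Put $P=A_1\cdots A_m$. Then $P^2B\sub R$, so $P^{4k}\sub X$.

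Fix $n>m$ and write $A=A_n$. We have $P^{4k}(A^\#)^{k+1}\sub XI^{2k}=I^k$. The left side is $\star$-finite, so
\[
P^{4k}(A^\#)^{k+1}\sub\Big(R+A^\#+\sum_{l\in S}A_l^\#\Big)^k
\]
for a finite set $S$ not containing $n$. Put $H=P^{4k}\prod_{l\in S}A_l^{2k}$. Then $H(A^\#)^{k+1}\sub(R+A^\#)^k$. Multiplying by $A^{k+2}$ gives $HA\sub\sum_{j=0}^kA^{k+2-j}=A^2$. Since $H+A=R$, we get $A=(H+A)A\sub A^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that $x\neq0$ lies in every member of an infinite set $\mathcal X_0$ of non-exceptional $\star$-maximal ideals. Given an infinite set $\mathcal X_{n-1}\sub\mathcal X_0$, choose two of its members, and choose comaximal $\star$-finite subideals of them. No $\star$-maximal ideal contains both subideals. Hence, for one of them, say $B_n\sub M_n\in\mathcal X_{n-1}$, the set $\mathcal X_n=\{M\in\mathcal X_{n-1}\mid B_n\not\sub M\}$ is infinite.

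This defines $B_n$ and $M_n$ for all $n$, with $B_l+M_n=R$ for $l<n$. Choose a $\star$-finite ideal $A_n\sub M_n$ that contains $x$ and $B_n$ and is comaximal with $B_1,\dots,B_{n-1}$. Enlarge it inside $M_n$ by an element that lies in no $\star$-finite idempotent subideal of $M_n$. The $A_n$ are pairwise comaximal and none is idempotent. This contradicts Lemma~\ref{lem:stair}.
\end{proof}

Recall from \cite{GP1} that $R$ is $\star$-stable if $I(E:I)=E$ for every $\star$-ideal $I$, where $E=(I:I)$. Such a domain is Clifford $\star$-regular. For spectral $\star$, the next statement is known \cite{GP1,GP2}.

\begin{corollary}\label{cor:stable}
A Clifford $\star$-regular domain with no idempotent $\star$-maximal ideal has finite $\star$-character. In particular, so does every $\star$-stable domain.
\end{corollary}

\begin{proof}
An exceptional ideal is idempotent, which gives the first assertion. If $M$ is an idempotent $\star$-maximal ideal and $E=(M:M)$, then $(E:M)=(M:M^2)=E$. So $M(E:M)=M\neq E$, and $R$ is not $\star$-stable.
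\end{proof}

\section{\bf Clifford $\star$-regularity}\label{sec:3}

The case $\star=t$ of the following result is the first part of the Main Theorem.

\begin{thm}\label{thm:main}
The domain $R$ is Clifford $\star$-regular if and only if it is finitely $\star$-regular and $\star$-separative, and every fractional $\star$-overring of $R$ has almost finite $t$-character.
\end{thm}

We deduce it from a statement that isolates the role of the finite character condition. We do not claim that the exponent in (iv) is optimal, but Example~\ref{ex:sep} shows that it cannot be $1$.

\begin{thm}\label{thm:power}
For a finitely $\star$-regular domain $R$, the following are equivalent:\\
{\rm (i)} every $\star$-ideal has a regular power;\\
{\rm (ii)} every fractional $\star$-overring has almost finite $t$-character;\\
{\rm (iii)} every fractional $\star$-overring satisfies Conrad's condition;\\
{\rm (iv)} $I^8$ is regular for every $\star$-ideal $I$.
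\end{thm}

Three lemmas are needed. The first one gives (ii) $\Rightarrow$ (iii).

\begin{lemma}\label{lem:conrad}
Let $T$ be a finitely $t$-regular domain that does not satisfy Conrad's condition. Then some fractional $t$-overring of $T$ does not have almost finite $t$-character.
\end{lemma}

\begin{proof}
We work in $F_t(T)$. Let $A_1,A_2,\dots$ be pairwise comaximal proper $t$-invertible integral $t$-ideals containing $x\neq0$. Put $P_m=A_1\cdots A_m=A_1\cap\dots\cap A_m$. Let $\E$ be the set of $t$-finite idempotents $f\sub T$ that contain a power of some $P_m$. This set contains $T$ and is closed under products.

If $f\in\E$ contains $P_m^k$, then $(f+P_m)^n=f$ for all $n\geq k$. So $P_m\sub f$ by Lemma~\ref{lem:basic}(1). Therefore
\[
E=\bigcup_{f\in\E}(T:f)\sub\bigcup_mP_m^{-1}\sub x^{-1}T .
\]
By Lemma~\ref{lem:over}(2), $E$ is a fractional $t$-overring, and $\varphi=\varphi_E$ sends every member of $\E$ to $E$.

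The ideals $\varphi(A_n)$ are pairwise comaximal and contain $x$. They are also proper. Indeed, if $\varphi(A_n)=E$, then $A_n^{-2}\sub E$, so $A_n^{-2}\sub P_m^{-1}$ for some $m\geq n$. Hence $P_mA_n^{-1}\sub A_n$. This is impossible, because $P_mA_n^{-1}$ is comaximal with $A_n$.

Next, let $e$ be a $t$-finite idempotent of $F_t(E)$ with $\varphi(A_n)\sub e\sub E$. We show that $e=E$. Write $e=\varphi(Y)$ with $Y$ a $t$-finite ideal of $T$, and choose $f\in\E$ with $Yf\sub T$. Then $Z=Yf+A_n$ is integral and $t$-finite, and $\varphi(Z)=e$. So $\varphi(Z^\#)=e^\#=e\sub E$, and hence $Z^\#g\sub T$ for some $g\in\E$. It follows that
\[
Zg=Z^2g\cdot Z^\#g\sub Z^2g=(Zg)^2\sub Zg .
\]
As $Zg$ contains $A_ng$, it belongs to $\E$. Thus $e=\varphi(Zg)=E$.

For each $n$, choose a $t$-maximal ideal of $E$ containing $\varphi(A_n)$. These ideals are distinct and contain $x$. By the last paragraph, none of them is exceptional.
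\end{proof}

Let $E$ be a domain and $\Max_t(E)$ its set of $t$-maximal ideals. For a $t$-ideal $g$ of $E$ and $N\in\Max_t(E)$, let $g_N$ be the localization of $g$ at $N$. We use three standard facts. The last two hold because a finitely generated ideal is $t$-invertible exactly when it is $t$-locally principal (cf.\ \cite{Ka}, Proposition 2.6), and a $t$-invertible ideal has the same localizations at $t$-maximal ideals as its $t$-closure.

\begin{itemize}
\item {\tt Fact 1.} Every $t$-ideal $g$ equals $\bigcap_Ng_N$.
\item {\tt Fact 2.} If $g,h$ are $t$-invertible $t$-ideals, then $g_N$ is principal and $(gh)_N=g_Nh_N$.
\item {\tt Fact 3.} A finite sum of $t$-invertible $t$-ideals $g_i$ is $t$-invertible if and only if, for each $N$, one of the $(g_i)_N$ contains the others. That one is then the localization of the sum at $N$.
\end{itemize}

The next lemma is the pigeonhole step. Its proof adapts Conrad's treatment of lattice-ordered groups with finitely many disjoint elements (cf.\ \cite{Co}). An adaptation is needed because the group generated by the ideals below is not assumed to lie in a lattice-ordered group of $t$-invertible ideals.

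\begin{lemma}\label{lem:pigeon}
Let $E$ be a domain, not a field, that satisfies Conrad's condition, and let $0\neq x\in E$. Let $d_1,d_2,\dots$ be $t$-invertible $t$-ideals with $E\sub d_n\sub x^{-1}E$. Assume that, for each $N\in\Max_t(E)$, the ideals $(d_md_n^{-1})_N$ with $m,n\geq1$ form a chain. Then for each $q\geq1$ there are $n$ and $m$ such that $d_n^q\sub d_1d_2\cdots d_m$.
\end{lemma}

\begin{proof}
For each $N$ the ideals $(d_n)_N$ form a chain. Put
\[
W_{mn}=\{N\in\Max_t(E)\mid (d_m)_N\supsetneq(d_n)_N\},\qquad H_{mn}=(E+d_md_n^{-1})^{-1}.
\]
By Fact 3, $H_{mn}$ is a $t$-invertible integral $t$-ideal, and it contains $x$. Its localization at $N$ is $(d_nd_m^{-1})_N$ if $N\in W_{mn}$, and is $E_N$ otherwise. By Fact 3 again, a finite sum of ideals $H_{mn}$ is $t$-invertible. The $t$-maximal ideals containing this sum form the intersection of the corresponding sets $W_{mn}$.

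Let $\W$ consist of $\Max_t(E)$ and all nonempty finite intersections of sets $W_{mn}$. By Conrad's condition, $\W$ contains no infinite family of pairwise disjoint sets. Call $U\in\W$ \emph{uniform} if any two members of $\W$ contained in $U$ meet. Every member of $\W$ contains a uniform set, since otherwise repeated splitting would produce an infinite disjoint family. Choose a maximal family $U_1,\dots,U_r$ of pairwise disjoint uniform sets. Then every member of $\W$ meets some $U_i$.

Write $m\leq_in$ if $U_i\cap W_{mn}=\emptyset$, that is, if $(d_m)_N\sub(d_n)_N$ for all $N\in U_i$. This is a preorder on the indices. It is total, because $U_i$ is uniform and $W_{mn}\cap W_{nm}=\emptyset$. Among any $q$ indices, one is $\leq_i$ all of them. So at most $q-1$ indices $n$ satisfy $n\leq_ij$ for fewer than $q$ values of $j$. Hence we can choose one index $n$ and sets $S_1,\dots,S_r$, each with $q$ elements, such that $n\leq_ij$ for all $i$ and all $j\in S_i$.

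Let $N\in\Max_t(E)$. We claim that, for some $i$, we have $(d_n)_N\sub(d_j)_N$ for all $j\in S_i$. Otherwise there are $j_i\in S_i$ with $N\in W_{nj_1}\cap\dots\cap W_{nj_r}$. This intersection belongs to $\W$, so it meets some $U_i$, contrary to $n\leq_ij_i$.

Let $m$ be the largest element of $\bigcup_iS_i$. Since every $d_j$ contains $E$, the claim gives $(d_n^q)_N\sub(d_1\cdots d_m)_N$ for all $N$. Now apply Fact 1.
\end{proof}

The third lemma says that an arbitrary $\star$-ideal $I$ is close to its large $\star$-finite subideals $A$, in the sense that $IA^\#$ is small. What matters is that the exponent on the left of \eqref{eq:approx} exceeds the one on the right.

\begin{lemma}\label{lem:approx}
Let $R$ be finitely $\star$-regular and satisfy {\rm (iii)} of Theorem~\ref{thm:power}. Let $I\in F_\star(R)$ and $0\neq a\in I$. Then there is a $\star$-finite $A_0\sub I$ such that
\begin{equation}\label{eq:approx}
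a^6(IA^\#)^7\sub I^6
\end{equation}
for every $\star$-finite $\star$-ideal $A$ with $A_0\sub A\sub I$.
\end{lemma}

\begin{proof}
Since $(a^{-1}A)^\#=aA^\#$, we may replace $I$ by $a^{-1}I$ and assume that $a=1$. Let $\C$ be the set of $\star$-finite $\star$-ideals $A$ with $1\in A\sub I$. Let $\mathcal P$ be the set of $\star$-finite $\star$-ideals $P$ with $1\in P\sub I^4$. Both sets are closed under finite sums, and $\C\sub\mathcal P$.

For $P\in\mathcal P$ we have $e_P\sub e_PP=P$. So $R+e_P$ is a $\star$-finite fractional $\star$-overring contained in $I^4$. By Lemma~\ref{lem:fin}(1),
\[
\Omega=\sum_{P\in\mathcal P}(R+e_P)
\]
is a directed union of rings. It is thus a fractional $\star$-overring, and $\Omega\sub I^4$. Let $\E$ be the set of finite products of the $e_P$, for $P\in\mathcal P$. Its members are $\star$-finite idempotents contained in $\Omega$.

\begin{claim}\label{cl:1}
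$1\in If$ for every $f\in\E$.
\end{claim}

Write $f=e_{P_1}\cdots e_{P_k}$, and choose $A\in\C$ with $P_i\sub A^4$ for all $i$. Put $S=Af$. Then $S\sub S^2$, because $1\in A$ and $f=f^2$. Also $S^{4k}\supseteq P_1\cdots P_kf=P_1\cdots P_k\ni1$. By Lemma~\ref{lem:fin}(2), $1\in S\sub If$. This proves the claim.

\medskip
Claim~\ref{cl:1} gives $(\Omega:f)\sub I\Omega$ for all $f\in\E$. So Lemma~\ref{lem:over}(2) applies to $E=\bigcup_{f\in\E}(\Omega:f)$. Write $\varphi=\varphi_E$. For $P\in\mathcal P$ we have $\varphi(e_P)=E$, so $\varphi(P)$ is $t$-invertible with inverse $\varphi(P^\#)$. As $\mathcal P$ is closed under finite sums, Fact 3 shows that
\begin{equation}\label{eq:chain}
\text{the ideals }\varphi(P)_N,\ P\in\mathcal P,\text{ form a chain for each }N\in\Max_t(E).
\end{equation}

\begin{claim}\label{cl:2}
There is $A_0\in\C$ such that, for every $B\in\C$ containing $A_0$, we have $\varphi(BA_0^\#)^7\sub\varphi(C)$ for some $C\in\C$.
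\end{claim}

Suppose not. Then there is a chain $A_0\sub A_1\sub\cdots$ in $\C$ such that the ideals $d_n=\varphi(A_n)\varphi(A_{n-1})^{-1}$ satisfy $d_n^7\not\sub\varphi(C)$ for all $n\geq1$ and all $C\in\C$. Choose $0\neq x\in R$ with $xI\sub R$. Then $E\sub d_n\sub\varphi(A_n)\sub x^{-1}E$. Comparing $d_md_n^{-1}$ with $d_jd_l^{-1}$ at $N$ amounts to comparing
\[
\varphi(A_mA_lA_{j-1}A_{n-1})_N\quad\text{with}\quad\varphi(A_jA_nA_{m-1}A_{l-1})_N,
\]
and these are comparable by \eqref{eq:chain}. The ring $E$ satisfies Conrad's condition, so Lemma~\ref{lem:pigeon} yields $n,m$ with
\[
d_n^7\sub d_1\cdots d_m=\varphi(A_m)\varphi(A_0)^{-1}\sub\varphi(A_m).
\]
This contradiction proves the claim.

\medskip
Take $A_0$ as in Claim~\ref{cl:2}. Let $A_0\sub A\sub B$ in $\C$, and put $Y=(BA^\#)^7$. Since $\varphi(A^\#)\sub\varphi(A_0^\#)$, there is $C\in\C$ with $\varphi(Y)\sub\varphi(C)$. Hence $YC^\#\sub E$. This ideal is $\star$-finite, so $YC^\#f\sub\Omega$ for some $f\in\E$. Multiplying by $C$ gives $Ye_Cf\sub I\Omega\sub I^5$. Now $e_Cf\in\E$, so Claim~\ref{cl:1} gives $Y\sub I\cdot Ye_Cf\sub I^6$. Taking the union over $B$ proves \eqref{eq:approx}.
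\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
(i) $\Rightarrow$ (ii). Let $E$ be a fractional $\star$-overring. By Lemma~\ref{lem:over}(1), $E$ is finitely $t$-regular and each of its $t$-ideals has a regular power. Apply Theorem~\ref{thm:char} to $E$.

(ii) $\Rightarrow$ (iii). Let $T$ be a fractional $\star$-overring. By Lemma~\ref{lem:over}(1), $T$ is finitely $t$-regular, and its fractional $t$-overrings are fractional $\star$-overrings of $R$. Apply Lemma~\ref{lem:conrad}.

(iii) $\Rightarrow$ (iv). Let $I\in F_\star(R)$ and put $X=(I^6:I^7)$. We first show that
\begin{equation}\label{eq:seven}
a^7\in I^8X\qquad\text{for every nonzero }a\in I .
\end{equation}
By Lemma~\ref{lem:approx}, there is $B=(b_1,\dots,b_r)\sub I$, with all $b_i\neq0$, such that $a\in B$ and $a^6(B^\#)^7\sub X$. Apply the same lemma to each $b_i$. We obtain a $\star$-finite $A$ with $B\sub A\sub I$ and $b_i^6(A^\#)^7\sub X$ for all $i$. By Lemma~\ref{lem:fin}(3), $B^7(A^\#)^7\sub BX$. Multiply this inclusion by $A^7$, and the inclusion $a^6(B^\#)^7\sub X$ by $aA^7$. The result is
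\[
B^7e_A\sub I^8X\qquad\text{and}\qquad a^7(AB^\#)^7\sub I^8X .
\]
So the $\star$-finite ideal
\[
S=a^{-7}B^7e_A+(AB^\#)^7
\]
satisfies $a^7S\sub I^8X$. It remains to see that $1\in S$.

Put $e=e_Ae_B$. Then $Se=S$. Moreover $AB^\#=e_AAB^\#\supseteq e_ABB^\#=e$, so $e\sub S$. Hence $S=Se\sub S^2$. Finally, $S^2$ contains the product of the two summands of $S$, and this product is
\[
a^{-7}A^7e_B\supseteq a^{-7}B^7e_B=a^{-7}B^7\ni1 .
\]
Lemma~\ref{lem:fin}(2) now gives $1\in S$, which proves \eqref{eq:seven}.

For any $\star$-finite $C=(c_1,\dots,c_s)\sub I$, Lemma~\ref{lem:fin}(3) and \eqref{eq:seven} give $C^8=C(c_1^7,\dots,c_s^7)\sub I^9X$. Hence $I^8\sub I^9X$. The reverse inclusion follows from $I^7X\sub I^6$. Thus $I^8=I^8(IX)$, and iterating gives $I^8=I^{16}X^8$. So $I^8$ is regular.

(iv) $\Rightarrow$ (i) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $R$ is Clifford $\star$-regular. If $I^2=IJ=J^2$, then $I^3=J^3$, and so $I=J$ by Lemma~\ref{lem:basic}(1). The condition on overrings follows from Theorem~\ref{thm:power}.

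Conversely, assume the three conditions. By Theorem~\ref{thm:power}, $I^8$ is regular for every $I$. It therefore suffices to show that $H$ is regular whenever $H^2$ is. Put $J=He_{H^2}$. Then $H^2=HJ=J^2$, so $H=J$ by separativity. That is, $H=H^2\cdot H(H^2)^\#$, and $H$ is regular.
\end{proof}

The theorem shows that ideals with uncountably many generators create no new obstruction.

\begin{corollary}
If the $\star$-closure of every nonzero countably generated ideal is regular, then $R$ is Clifford $\star$-regular.
\end{corollary}

\begin{proof}
Clearly $R$ is finitely $\star$-regular. Suppose that a fractional $\star$-overring $E$ fails Conrad's condition, as witnessed by $A_1,A_2,\dots$. The ideal $E+\sum_nA_n^{-1}$ is the image under $\varphi_E$ of the $\star$-closure of a countably generated fractional ideal. It is therefore regular, contrary to Lemma~\ref{lem:stair}.

It remains to check separativity. Let $I^2=IJ=J^2$ and $0\neq z\in J$. Choose $\star$-finite ideals $B_1\sub B_2\sub\cdots$ in $I$ with $z^2\in B_1^2$ and $zB_n\sub B_{n+1}^2$. Put $B=\bigcup_nB_n$ and $B'=B+zR$. Both are regular, and $B^2=BB'=B'^2$. By Lemma~\ref{lem:basic}(1), $B=B'$, so $z\in I$. Thus $J\sub I$, and $I=J$ by symmetry.
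\end{proof}

\section{\bf The integrally closed case}\label{sec:4}

From now on $\star=t$. Recall that $R$ is seminormal if $z\in K$ and $z^2,z^3\in R$ imply $z\in R$. Integrally closed domains are seminormal. Recall also that $R$ is $v$-coherent if $A^{-1}$ is $t$-finite for every $t$-finite $t$-ideal $A$. PVMDs, Mori domains and coherent domains are $v$-coherent. The next result completes the proof of the Main Theorem.

\begin{thm}\label{thm:semi}
A seminormal domain $R$ is Clifford $t$-regular if and only if\\
{\rm (1)} $A(A:A^2)$ is $t$-finite for every $t$-finite $t$-ideal $A$, and\\
{\rm (2)} $(I:I)$ has almost finite $t$-character for every $t$-ideal $I$.\\
In this statement, {\rm (2)} may be replaced by Conrad's condition for all the rings $(I:I)$. If $R$ is $v$-coherent, {\rm (1)} may be omitted.
\end{thm}

In view of Theorems~\ref{thm:main} and~\ref{thm:power}, this follows from the next lemma.

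\begin{lemma}\label{lem:semi}
Let $R$ be seminormal.\\
{\rm (1)} $R$ is $t$-separative.\\
{\rm (2)} A $t$-finite $t$-ideal $A$ is regular if and only if $A(A:A^2)$ is $t$-finite.\\
{\rm (3)} If $R$ is $v$-coherent, then it is finitely $t$-regular.
\end{lemma}

\begin{proof}
(1) Suppose $I^2=IJ=J^2$, so that also $I^3=J^3$. Let $a\in J$. There is a $t$-finite $A\sub I$ with $a^2\in A^2$ and $a^3\in A^3$. For $z\in A^{-1}$ we get $(za)^2,(za)^3\in R$, and so $za\in R$. Thus $a\in A_v=A\sub I$. Hence $J\sub I$, and $I=J$ by symmetry.

(2) Put $X=(A:A^2)$ and $J=AX$. Note that $AJ\sub A$. If $A$ is regular, then $A=A^2X$, and $J=e_A$ is $t$-finite by Lemma~\ref{lem:basic}(2).

For the converse, we show that $(AJ)^{-1}\sub A^{-1}$. As $A$ is divisorial, $X=(A^{-1}A^2)^{-1}$. Let $z\in(AJ)^{-1}$. Then $zA^2\sub X^{-1}=(A^{-1}A^2)_v\sub A$. So $z\in X$, and $zA\sub J$. For $a\in A$ we obtain
\[
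(za)^2\in zAJ\sub R\qquad\text{and}\qquad(za)^3\in zAJ^2\sub zAJ\sub R .
\]
Hence $za\in R$, as required. It follows that $(AJ)_v=A$. If $J$ is $t$-finite, then $AJ$ is divisorial, and so $A=AJ=A^2X$.

(3) If $R$ is $v$-coherent, then $X=(A^{-1}A^2)^{-1}$ is $t$-finite, and so is $J$.
\end{proof}

The theorem of Kabbaj and Mimouni \cite{KM1}, Theorem 3.2, and Halter-Koch's solution of their conjecture \cite{HK} are special cases. Recall that $R$ is a $v$-domain if $(A:A)=R$ for every $t$-finite $t$-ideal $A$. Such a domain is integrally closed.

\begin{corollary}[\cite{KM1,HK}]\label{cor:KM}
A $v$-domain is Clifford $t$-regular if and only if it is a PVMD of finite $t$-character.
\end{corollary}

\begin{proof}
Let $e$ be a $t$-finite idempotent of a $v$-domain $R$. Both $e$ and $e^{-1}$ lie in $(e:e)=R$, so $e=R$. Hence $R$ has no exceptional ideal, and $R$ is finitely $t$-regular exactly when it is a PVMD. By Theorem~\ref{thm:main} and Lemma~\ref{lem:semi}(1), it remains to show that a fractional $t$-overring $E$ of a PVMD $R$ of finite $t$-character again has finite $t$-character.

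Let $N\in\Max_t(E)$. By Lemma~\ref{lem:over}(1), $P=N\cap R$ is a $t$-prime of $R$. The ring $E_N$ dominates the valuation domain $R_P$, so $E_N=R_P$. Distinct ideals $N$ therefore contract to incomparable primes. The primes inside a $t$-maximal ideal of $R$ form a chain. So a nonzero element of $R$ lies in at most as many $t$-maximal ideals of $E$ as of $R$. Every nonzero element of $E$ has a nonzero multiple in $R$, and the result follows.
\end{proof}

\section{\bf Examples}\label{sec:5}

The first example shows that the exceptional ideals cannot be counted in condition (b). In particular, Theorem~\ref{thm:char} cannot be improved to finite $t$-character.

\begin{example}\label{ex:infinite}
There is an integrally closed Boole $t$-regular domain that does not have finite $t$-character.
\end{example}

\noindent Let $k$ be a field and $\Lambda=k^{\mathbb N}$. Let $D$ be the polynomial ring over $k$ in indeterminates $x$, $y$ and $Z_\lambda$ ($\lambda\in\Lambda$), and put $T=D[s]$. Define a surjective $k[s]$-algebra map $\pi\colon T\to\Lambda[s]$ by $x,y\mapsto0$ and $Z_\lambda\mapsto\lambda$. For $f\in T$, let $f_n\in k[s]$ be the $n$th coordinate of $\pi(f)$. Set
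\[
R=\pi^{-1}(\Lambda)=\{f\in T\mid f_n\in k\text{ for all }n\}.
\]
Since $xT\sub R$, the rings $R$ and $T$ have the same quotient field. As $T$ is a UFD and $k$ is integrally closed in $k[s]$, the domain $R$ is integrally closed.

Let $A=(g_1,\dots,g_r)$, where the $g_i\in T$ have greatest common divisor $1$. Then $A^{-1}\sub T$. An element $z\in T$ lies in $A^{-1}$ if and only if $z_n(g_i)_n\in k$ for all $i$ and $n$. For a fixed $n$ this means the following:
\begin{itemize}
\item $z_n$ is arbitrary, if all the $(g_i)_n$ vanish;
\item $z_n\in k$, if the $(g_i)_n$ are all constant and not all zero;
\item $z_n=0$, if some $(g_i)_n$ is not constant.
\end{itemize}
The products $g_ig_j$ also have greatest common divisor $1$, and for each $n$ they fall under the same case. Hence $(A^2)^{-1}=A^{-1}$, that is, $A^2=A$.

Now let $I$ be any $t$-ideal of $R$. After multiplying by an element of $K$, we may assume that $I\sub T$ and that finitely many elements of $I$ have greatest common divisor $1$. Then $I$ is a directed union of ideals $A$ as above, so $I^2=I$. Thus $R$ is Boole $t$-regular.

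Finally, $M_n=\{f\in R\mid f_n=0\}$ is a maximal ideal of $R$. Choose $u\in D$ with $u_n=1$ and $u_m=0$ for $m\neq n$. Then $M_n=R\cap(us)^{-1}R$, so $M_n$ is divisorial. The $M_n$ are therefore distinct $t$-maximal ideals, and all of them contain $x$.
\medskip

Next we apply Theorem~\ref{thm:semi} to a family of pullbacks. In this family the answer is decided by an overring.

\begin{proposition}\label{prop:pull}
Let $T=L+M$ be a local GCD domain, where $L$ is a field and the maximal ideal $M$ contains two coprime nonzero elements. Let $k$ be a proper subfield of $L$ that is algebraically closed in $L$, and let $R=k+M$. Then $R$ is integrally closed, is finitely $t$-regular, and has only one $t$-maximal ideal. It is Clifford $t$-regular if and only if $T$ has finite $t$-character.
\end{proposition}

\begin{proof}
The ring $R$ is local and integrally closed. We have $(R:T)=M$, and $T\sub(R:M)\sub(T:M)=T$. So $T$ and $M$ are divisorial over $R$, and $M$ is the only $t$-maximal ideal.

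Let $A=(g_1,\dots,g_r)$, where the $g_i\in T$ have greatest common divisor $1$. Let $V\sub L$ be the $k$-span of their residues. Then $A^{-1}$ consists of the $z\in T$ whose residue multiplies $V$ into $k$. Hence $A=M$ if $V=0$, $A=uR$ if $V=ku$ with $u\neq0$, and $A=T$ if $\dim_kV\geq2$. Applying this to two coprime elements of $M$ and to their three products of degree two, we get $M^2=M$. So every $t$-finite $t$-ideal has the form $cR$, $cM$ or $cT$, and is regular.

If $R$ is Clifford $t$-regular, then $T$ has almost finite $t$-character by Theorem~\ref{thm:semi}. Being a PVMD, $T$ has no exceptional ideal, so it has finite $t$-character.

Conversely, suppose $T$ has finite $t$-character, and let $E\neq R$ be a fractional $t$-overring of $R$. Let $A$ be $t$-finite with $R\subsetneq A\sub E$. If $A=cR$ or $A=cM$, then $c^{-1}\in M$, and so $cT\sub c^2M\sub A^2$. If $A=cT$, then $cT\sub A^2$ as well. In each case $A\sub cT\sub E$, and $cT=\varphi_T(A)$. So $E$ is a directed union of principal fractional ideals of $T$, and hence a fractional $t$-overring of $T$. By the proof of Corollary~\ref{cor:KM}, $E$ has finite $t$-character. Now apply Theorem~\ref{thm:semi}.
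\end{proof}

The remaining examples show that no two of the conditions (a), (b), (c) of the Main Theorem imply the third.

\begin{example}\label{ex:b}
There is an integrally closed domain with a single $t$-maximal ideal that satisfies (a) and (c), but not (b).
\end{example}

\noindent Let $S$ be the additive monoid of eventually constant sequences of nonnegative integers, and let $L=k(u)$ with $u$ an indeterminate. Since $S$ is the positive cone of a lattice-ordered group, $L[S]$ is a GCD domain \cite{GiP}. Let $T$ be its localization at the ideal generated by the nonconstant monomials. The monomial with exponent $(1,1,\dots)$ is divisible by the monomials whose exponents are the unit vectors, and these are pairwise coprime nonunits of $T$. So $T$ does not have finite $t$-character. Proposition~\ref{prop:pull} and Lemma~\ref{lem:semi}(1) give the example.

\begin{example}\label{ex:sep}
There is a domain that satisfies (a) and (b), but not (c).
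\end{example}

\noindent Let $(V,M)$ be a non-discrete rank-one valuation domain with residue field $\mathbb Q$, and let $i^2=-1$. Then $W=V[i]$ is a rank-one valuation domain. Choose $0\neq c\in M$, and put $\omega=ci$ and $R=V[\omega]$. Every overring of $R$ other than $K$ lies between $R$ and its integral closure $W$. It is thus local and one-dimensional, so (b) holds.

Condition (a) follows from the classical computation for quadratic orders, in which sums and products are the ordinary ones. Up to a scalar, a nonzero finitely generated ideal has the form $F=V+V\tau$, with $\tau\notin\qf(V)$. Write $\alpha\tau^2+\beta\tau+\gamma=0$, where $\alpha,\beta,\gamma\in V$ generate $V$, and let $\overline F$ be the conjugate of $F$. Then $\alpha F\overline F=V+V\alpha\tau$, and this module multiplies $F$ onto itself. So $F=F^2\cdot\alpha\overline F$, and $F_t$ is regular.

Let $I=M+M\omega$ and let $N=M+V\omega$ be the maximal ideal of $R$. Both are $t$-ideals, since $I$ is a directed union of principal ideals and $N$ has height one. From $M=M^2$ and $\omega^2\in M$ we get $I^2=IN=N^2=I$. But $I\neq N$, so (c) fails.

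\begin{example}\label{ex:a}
There is a domain that satisfies (b) and (c), but not (a).
\end{example}

\noindent Take Nagata's completely integrally closed one-dimensional local domain $R$ that is not a valuation domain \cite{Na}. Its only fractional overring is $R$ itself, so (b) holds, and (c) holds by Lemma~\ref{lem:semi}(1). It is a $v$-domain but not a PVMD. By the proof of Corollary~\ref{cor:KM}, it is not finitely $t$-regular.

\end{document}
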